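\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathrm G}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frs}{\mathfrak s}

\title[Closed G$_2$-structures and Cartan subalgebras]{Closed G$_2$-structures and Cartan subalgebras of unimodular Lie algebras with non-trivial center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Fino, Raffero and Salvatore, of the unimodular solvable non-nilpotent Lie algebras with non-trivial center that carry a closed $\G_2$-structure. We show that a Cartan subalgebra of such a Lie algebra has dimension three and determines a definite triple of 2-forms on the sum of the root spaces. The structure equations follow from this fact, with no use of classification lists or computer algebra. We also observe that two entries of the known list are isomorphic.
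\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a 7-manifold is given by a 3-form $\f$ which is pointwise equivalent to the 3-form of the octonionic cross product, and it is called \emph{closed} when $d\f=0$. Beginning with the example of Fern\'andez \cite{Fer}, quotients of Lie groups by lattices have been a main source of compact manifolds with such a structure. Since only unimodular groups have lattices, one is led to ask which unimodular Lie algebras carry closed $\G_2$-structures.

The nilpotent case was settled by Conti and Fern\'andez \cite{CoFe}, and the non-solvable one by Fino and Raffero \cite{FiRa}. For solvable non-nilpotent Lie algebras $\frg$ with non-trivial center, the answer was found by Fino, Raffero and Salvatore \cite[Thm.~4.1]{FRS}. Their proof, the only one known to us, starts from the fact that $\iota_z\f$ descends to a symplectic form on $\frg/\R z$ when $z\ne0$ is central, as in \cite{CoFe}. It then runs through a table of 32 six-dimensional symplectic Lie algebras and families \cite{FMOU,Mac}, which in turn rests on the classification of six-dimensional solvable Lie algebras. The trivial central extensions are handled by two further classifications \cite{FMOU,FiSa}. The others are examined one at a time, with the help of a computer.

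Here we start from the same symplectic form, but we derive the Lie algebras directly. The only result we need from $\G_2$-geometry is that $\iota_v\f$ has rank six for $v\ne0$. From Lie theory we need Lie's theorem and the root decomposition with respect to a Cartan subalgebra.

In Sect.~\ref{Prel}, we prove three short lemmas, all adapted from known ideas. The first extends the fact that a $\G_2$-structure induces a definite triple of 2-forms on a coassociative subspace (see \cite{Don}, and \cite{YaZh} for related linear algebra). The second is the classical use of Cartan's formula to show that closed forms of non-zero weight are exact. The third is Moser's argument \cite{Mos}, applied to a unimodular Lie algebra.

In Sect.~\ref{Struct}, we combine them to obtain the key step (Proposition \ref{key}): a Cartan subalgebra $\frc$ has dimension three, and after moving $\f$ by an automorphism, $\iota_k\f$ is non-degenerate on the sum of the root spaces for \emph{every} non-zero $k\in\frc$.

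In Sect.~\ref{Class}, we deduce the classification, including the determination of the contactizations (Theorem \ref{main}). There are two cases, according to whether the roots are simple or double. Finally, we note that the Lie algebras $\frs_{10}$ and $\frs_{11}$ of \cite{FRS} are isomorphic (Remark \ref{iso}). This does not affect the validity of the statement of the theorem.

\section{Preliminaries}\label{Prel}

Our convention for the Chevalley--Eilenberg differential is $d\xi(u,v)=-\xi([u,v])$. A Lie algebra is described by the list $(de^1,\dots,de^7)$, and $e^{ij}$ stands for $e^i\W e^j$. An endomorphism $T$ acts on forms as the derivation with $T\cdot\xi=-\xi\circ T$ on 1-forms. We write $x\cdot\gamma$ for $\ad_x\cdot\gamma$, so that $x\cdot\gamma=d\iota_x\gamma+\iota_xd\gamma$.

\subsection{G$_2$-structures and definite triples}

A \emph{$\G_2$-structure} on a seven-dimensional real vector space is a 3-form which, in some \emph{adapted coframe} $(f^1,\dots,f^7)$, reads
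\begin{equation}\label{std}
\f=f^{567}+f^7\W(f^{12}+f^{34})+f^5\W(f^{13}-f^{24})-f^6\W(f^{14}+f^{23}).
\end{equation}
As $\G_2$ is transitive on the unit sphere (see \cite{Bry}), for each $v\neq0$ the 2-form $\iota_v\f$ has rank six, with kernel $\R v$. In particular,
\begin{equation}\label{obs}
\text{if $v\neq0$, then $\iota_v\f$ does not restrict to zero on any subspace of dimension five.}
\end{equation}

If $\dim V=4$, the wedge product is a symmetric bilinear form of signature $(3,3)$ on $\Lambda^2V^*$, for which traceless endomorphisms of $V$ act skew-symmetrically. We call a subspace of $\Lambda^2V^*$ \emph{definite} if the wedge product is definite on it or, equivalently, if all its non-zero elements are non-degenerate. The orthogonal complement of a definite subspace of dimension three is again definite.

\begin{lemma}\label{triple}
Let $\f$ be a $\G_2$-structure on $K\oplus V$, where $\dim K=3$ and $\dim V=4$. Suppose that $\f(z,K,V)=0$ for some non-zero $z\in K$. Then $\omega_k:=\iota_k\f|_V$ is non-degenerate for every non-zero $k\in K$.
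\end{lemma}

\begin{proof}
The kernel of $\omega_z$ lies in $V\cap\ker\iota_z\f=0$. Hence there is $\xi\in V^*$ with $\f|_V+\xi\W\omega_z=0$. Let $\f'$ be the pull-back of $\f$ by the isomorphism which fixes $K$ pointwise and sends $v\in V$ to $v+\xi(v)z$. Then $\f'|_V=0$, while $\iota_k\f'|_V=\omega_k$ because $\f(k,z,V)=0$. If $k\neq0$ and $v\in\ker\omega_k$, then $\iota_v\f'$ vanishes on $\R k\oplus V$, so $v=0$ by \eqref{obs}.
\end{proof}

\subsection{Cartan subalgebras and forms of weight zero}

We recall some facts from \cite[Ch.~VII, \S\S1--2]{Bou}. Every real Lie algebra $\frg$ has a \emph{Cartan subalgebra} $\frc$, that is, a nilpotent subalgebra equal to its normalizer. It contains the center of $\frg$. The complexification of $\frg$ is the direct sum of the generalized weight spaces $\frg_\lambda$ of $\frc$, where the weights $\lambda:\frc\to\C$ are linear and vanish on $[\frc,\frc]$, and
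\[
\frg_0=\frc_\C,\qquad [\frg_\lambda,\frg_\mu]\subset\frg_{\lambda+\mu},\qquad \overline{\frg_\lambda}=\frg_{\bar\lambda}.
\]
The non-zero weights are the \emph{roots}. Thus $\frg=\frc\oplus V$, where $V_\C$ is the sum of the root spaces.

The exterior algebra of $\frg^*$ decomposes accordingly. We denote by $\gamma^\circ$ the component of weight zero of a real form $\gamma$, which is again real. So $\gamma=\gamma^\circ$ means that $\gamma$ vanishes on every tuple of weight vectors whose weights have non-zero sum. The projection $\gamma\mapsto\gamma^\circ$ commutes with $d$, and with $\iota_k$ for $k\in\frc$.

\begin{lemma}\label{exact}
Let $z\in\frg$ be central, and let $\gamma$ be a closed form such that $\iota_z\gamma$ has weight zero. Then $\gamma=\gamma^\circ+d\eta$ for some $\eta$ with $\iota_z\eta=0$.
\end{lemma}

\begin{proof}
A generic $x\in\frc$ acts invertibly on the forms with no component of weight zero. So $\gamma-\gamma^\circ=x\cdot\delta$ for a unique such form $\delta$. The action of $x$ commutes with $d$ and $\iota_z$, both of which annihilate $\gamma-\gamma^\circ$. Hence $d\delta=0=\iota_z\delta$, and we can take $\eta=\iota_x\delta$.
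\end{proof}

\begin{lemma}\label{moser}
Let $\frg$ be unimodular of dimension seven, let $z\ne0$ be central, and let $\omega$ be a closed 2-form with kernel $\R z$. Then $\omega=F^*\omega^\circ$ for an automorphism $F$ of $\frg$ fixing $z$.
\end{lemma}

\begin{proof}
Write $\omega=\omega^\circ+d\eta$ as in Lemma \ref{exact}, and let $\sigma_t=\omega-t\,d\eta$. The forms $\omega$, $\eta$ and $\sigma_t$ descend to $\frg/\R z$. This Lie algebra is unimodular, so its exact 6-forms vanish, and $\sigma_t^3=\omega^3\ne0$. Hence there is a smooth path $X_t$ in $\frg$ with $\iota_{X_t}\sigma_t=\eta$. The solution of $\dot F_t=-\ad_{X_t}F_t$, $F_0=\mathrm{Id}$, consists of automorphisms fixing $z$, and
\[
\tfrac{d}{dt}F_t^*\sigma_t=F_t^*(d\iota_{X_t}\sigma_t-d\eta)=0 .
\]
Take $F=F_1$.
\end{proof}

\section{Closed G$_2$-structures and the root decomposition}\label{Struct}

Throughout this section, $\frg$ is a seven-dimensional unimodular non-nilpotent Lie algebra with a closed $\G_2$-structure $\f$ and a central vector $z\neq0$. We fix a Cartan subalgebra $\frc$ and write $\frg=\frc\oplus V$ as above.

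The 2-form $\iota_z\f$ is closed, since $d\iota_z\f=z\cdot\f=0$. By Lemma \ref{moser}, after pulling $\f$ back by an automorphism, we may and do assume that \emph{$\iota_z\f$ has weight zero}. Then $\f(z,\frc,V)=0$, the form $\iota_z\f$ is non-degenerate on $\frc/\R z$, and it puts $\frg_\lambda$ and $\frg_{-\lambda}$ in duality for every root $\lambda$.

\begin{proposition}\label{key}
We have $\dim\frc=3$ and $\dim V=4$. The forms $\omega_k=\iota_k\f|_V$, $k\in\frc$, make up a definite subspace of $\Lambda^2V^*$ of dimension three.
\end{proposition}

\begin{proof}
Since $\frg$ is not nilpotent, there is a root, and it vanishes on $z$. So $V$ and $\frc/\R z$ are both non-zero and of even dimension, and $\dim V$ is two or four.

Suppose that $\dim V=2$. The roots $\pm\lambda$ are then simple and $\bar\lambda=\pm\lambda$. Thus $\frk=\ker\lambda$ is a four-dimensional subalgebra of $\frc$ which contains $z$ and commutes with $V$. As $\frk/\R z$ is nilpotent of dimension three, $[\frk,\frk]\subset\R w+\R z$ for some $w\in\frk$. Write $\f=\f^\circ+d\eta$ with $\iota_z\eta=0$, by Lemma \ref{exact}, and choose a non-zero $v\in V$ with $\eta(w,v)=0$. For $k,l\in\frk$ we get
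\[
\f(k,l,v)=d\eta(k,l,v)=-\eta([k,l],v)=0 .
\]
So $\iota_v\f$ vanishes on $\frk\oplus\R v$, contrary to \eqref{obs}. Hence $\dim V=4$, and Lemma \ref{triple} applies.
\end{proof}

In particular, there are either four simple roots $\pm\lambda,\pm\mu$ or two double roots $\pm\lambda$, and $\frc$ acts on $V$ by traceless endomorphisms.

We now write down the equations to be solved. Let $(x,y,z)$ be a basis of $\frc$. Since $\frc/\R z$ is nilpotent of dimension two,
\[
[x,y]=\kappa z\quad\text{for some }\kappa\in\R,
\]
and the actions of $x$ and $y$ on $V$ commute. Put
\[
p=\omega_z,\qquad q=\omega_y,\qquad r=\omega_x .
\]
Then $p$ has weight zero. After rescaling $\f$ and adding multiples of $z$ to $x$ and $y$, we can always assume that
\begin{equation}\label{norm}
\f(x,y,z)=1,\qquad q\W p=r\W p=0 .
\end{equation}
For $u,v\in V$, write the $\frc$-component of $[u,v]$ as $A(u,v)\,x+B(u,v)\,y+C(u,v)\,z$. The forms $A,B,C\in\Lambda^2V^*$ have weight zero. For $k,l\in\frc$, the equation $d\f(k,l,u,v)=0$ reads
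\begin{equation}\label{closed}
(k\cdot\omega_l-l\cdot\omega_k-\omega_{[k,l]})(u,v)=\f([u,v],k,l).
\end{equation}
Since $\f(z,\frc,V)=0$, the choices $(k,l)=(y,z)$ and $(z,x)$ give
\begin{equation}\label{AB}
A=y\cdot p,\qquad B=-x\cdot p .
\end{equation}

Suppose in addition that $[V,V]\subset\R y\oplus\R z$. Then \eqref{closed} for $(k,l)=(x,y)$ and the equation $d\f|_V=0$ become
\begin{equation}\label{Ceq}
C=x\cdot q-y\cdot r-\kappa p,\qquad B\W q+C\W p=0,
\end{equation}
and the Jacobi identities for $(x,u,v)$ and $(y,u,v)$ become
\begin{equation}\label{jac}
x\cdot B=y\cdot B=0,\qquad y\cdot C=0,\qquad x\cdot C+\kappa B=0 .
\end{equation}

\section{The classification}\label{Class}

Recall that $\frg$ is the \emph{contactization} of a symplectic Lie algebra if it is the central extension defined by the symplectic form. Equivalently, there are a central vector $z$ and a 1-form $\theta$ with $\theta(z)=1$ and $\ker d\theta=\R z$.

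\begin{theorem}[{\cite[Thm.~4.1]{FRS}}]\label{main}
A seven-dimensional unimodular solvable non-nilpotent Lie algebra $\frg$ with non-trivial center carries a closed $\G_2$-structure exactly when it is isomorphic to one of
\begin{align*}
\frs_1&=(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0,0),\\
\frs_2&=(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0,0),\\
\frs_3&=(-e^{16}+e^{25},-e^{15}-e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0,0),\\
\frs_4&=(0,-e^{13},-e^{12},0,-e^{46},-e^{45},0),\\
\frs_5&=(e^{15},-e^{25},-e^{35},e^{45},0,0,0),\\
\frs_6&=(\alpha e^{15}+e^{25},-e^{15}+\alpha e^{25},-\alpha e^{35}+e^{45},-e^{35}-\alpha e^{45},0,0,0),\quad\alpha>0,\\
\frs_7&=(e^{25},-e^{15},e^{45},-e^{35},0,0,0),\\
\frs_8&=(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0,e^{34}),\\
\frs_9&=(-e^{26}+e^{35},e^{16}+e^{45},-e^{46},e^{36},0,0,e^{34}),\\
\frs_{10}&=(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0,2e^{16}+Q+\sqrt3P),\\
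\frs_{11}&=(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0,2e^{16}+Q-\sqrt3P),
\end{align*}
where $P=e^{24}+e^{35}$ and $Q=e^{25}-e^{34}$. Such a Lie algebra is a contactization exactly when it is isomorphic to $\frs_{10}$ or $\frs_{11}$.
\end{theorem}

The next two propositions show that the list is complete. In both, $\frg$ is as in the theorem and carries a closed $\G_2$-structure, and we keep the notation of Sect.~\ref{Struct}.

\begin{proposition}\label{simple}
If there are four simple roots $\pm\lambda,\pm\mu$, then $\kappa=0$ and $\frg$ is isomorphic to $\frs_3$, $\frs_4$ or $\frs_6$.
\end{proposition}

\begin{proof}
The action of $\frc$ on $V_\C$ is diagonalizable, so it annihilates $p$. By \eqref{AB}, $A=B=0$. In particular, $[\frg_\nu,\frg_{-\nu}]\subset\C z$ for every root $\nu$.

\smallskip
\emph{Step 1: if $\bar\lambda=\pm\lambda$, then $\mu\notin\C\lambda$.}
Suppose otherwise. Then $\bar\mu=\pm\mu$ as well, and we can choose $y\in\ker\lambda=\ker\mu$, so that $[y,V]=0$.

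There is a non-zero vector $u$ in $\frg_\lambda$ or in $\frg_{-\lambda}$ which commutes with $\frg_\mu\oplus\frg_{-\mu}$. This is clear unless some $\pm\lambda\pm\mu$ is a root, in which case we relabel the roots so that $\mu=2\lambda$. Then $[\frg_\mu,\frg_\lambda]=0=[\frg_{-\mu},\frg_{-\lambda}]$, and the Jacobi identity gives $[\frg_\mu,[\frg_{-\mu},\frg_\lambda]]=0$. As the root spaces are lines, either $[\frg_{-\mu},\frg_\lambda]=0$ or $[\frg_\mu,\frg_{-\lambda}]=0$, and $u$ exists in this case too.

For $v\in\frg_{\pm\mu}$ we have $p(u,v)=0$, so \eqref{closed} gives $(x\cdot q)(u,v)=0$. The sum of the weights of $u$ and $v$ is non-zero on $x$, whence $q(u,v)=0$. Now, some non-trivial real combination of $p$ and $q$ vanishes on the real plane $V\cap(\frg_\lambda\oplus\frg_{-\lambda})$. Its complexification has $u$ in its kernel, contrary to Proposition \ref{key}.

\smallskip
\emph{Step 2: $\frc$ and $V$ are abelian.}
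If a sum of two roots were a root, we could assume $\mu=2\lambda$. Since $|\bar\lambda|=|\lambda|$, this would force $\bar\lambda=\pm\lambda$, contrary to Step 1. Therefore $[V,V]\subset\R z$, and \eqref{Ceq} gives
\[
C+\kappa p=x\cdot q-y\cdot r,\qquad C\W p=0 .
\]
In the first equation, the left side has weight zero. The right side has no component of weight zero, because the action is diagonalizable. So both sides vanish, and the second equation yields $\kappa=0$ and $C=0$. Thus $\frg=\frc\ltimes V$ is determined by its roots.

\smallskip
\emph{Step 3: the roots.}
If $\bar\lambda\ne\pm\lambda$, the roots are $\pm\lambda,\pm\bar\lambda$. Then $\frg\cong\frs_3$ if the non-zero functionals $\mathrm{Re}\,\lambda$ and $\mathrm{Im}\,\lambda$ are independent, and $\frg\cong\frs_6$ if they are proportional.

Otherwise, each of $\lambda,\mu$ is real or purely imaginary. By Step 1, we can choose $x\in\ker\mu$ and $y\in\ker\lambda$ so that $\eps_1:=\lambda(x)^2$ and $\eps_2:=\mu(y)^2$ lie in $\{\pm1\}$. Let $V=V_1\oplus V_2$ be the splitting into real planes given by $\pm\lambda$ and $\pm\mu$, and let $\sigma'$ denote the component of a 2-form $\sigma$ in $V_1^*\W V_2^*$. On this space, the squares of the actions of $x$ and $y$ are $\eps_1$ and $\eps_2$.

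The form $p$ is a sum of area forms of $V_1$ and $V_2$. Given a non-trivial combination $\sigma$ of $q$ and $r$, choose $t$ so that $\sigma-tp$ vanishes on $V_1$; then $(\sigma')^2=(\sigma-tp)^2\neq0$. So $q'$ and $r'$ span a definite plane. By Step 2, we can set $\tau:=x\cdot q'=y\cdot r'$, and then $x\cdot\tau=\eps_1q'$ and $y\cdot\tau=\eps_2r'$ form a basis of this plane. By skew-symmetry,
\[
(x\cdot\tau)^2=-\eps_1\tau^2,\qquad (y\cdot\tau)^2=-\eps_2\tau^2,
\]
so $\eps_1=\eps_2$.

If both were $-1$, then $I_\pm=\ad_{x\pm y}|_V$ would be complex structures inducing opposite orientations. The form $I_\pm\cdot\tau$ has type $(2,0)+(0,2)$ for $I_\pm$, so its square is non-negative for the orientation of $I_\pm$. This is impossible for two non-zero elements of a definite plane. Hence $\eps_1=\eps_2=1$ and $\frg\cong\frs_4$.
\end{proof}

\begin{proposition}\label{double}
If there are two double roots $\pm\lambda$, then either $\kappa=0$ and $\frg$ is isomorphic to one of $\frs_1,\frs_2,\frs_5,\frs_7,\frs_8,\frs_9$, or $\kappa\ne0$ and $\frg$ is isomorphic to $\frs_{10}$ or $\frs_{11}$.
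\end{proposition}

\begin{proof}
Since $\bar\lambda=\pm\lambda$, we can choose $y\in\ker\lambda$ and $x$ with $\eps:=\lambda(x)^2\in\{\pm1\}$. Then
\[
\ad_x|_V=S+N,\qquad \ad_y|_V=M,
\]
where $S,N,M$ are commuting real endomorphisms, $S=\pm\lambda(x)$ on $\frg_{\pm\lambda}$, and $N,M$ are nilpotent. In particular, $S^2=\eps$, and a 2-form on $V$ has weight zero if and only if $S$ annihilates it.

No sum of two roots is a root, so $[V,V]\subset\frc$. As $\frg$ is solvable, the elements of $[\frg,\frg]$ are ad-nilpotent, so $[V,V]\subset\ker\lambda=\R y\oplus\R z$. Hence $y\cdot p=A=0$, and \eqref{Ceq} and \eqref{jac} hold. On the two lines $\Lambda^2\frg_{\pm\lambda}^*$, which span the 2-forms of non-zero weight, $y$ acts trivially and $x$ invertibly. The first equation in \eqref{Ceq} thus shows that $q$ has weight zero.

If $N=M=0$, then $B=0$ and $C=-\kappa p$, and \eqref{Ceq} gives $\kappa=0$ and $C=0$. So $\frg\cong\frs_5$ for $\eps=1$, and $\frg\cong\frs_7$ for $\eps=-1$. From now on, $(N,M)\ne(0,0)$.

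\smallskip
\emph{Step 1: a basis of $V$.}
There is a plane $U\subset V$, invariant under $S,N,M$, such that $p|_U=0$ and $S|_U$ is traceless. Indeed, suppose first that $B\ne0$. From $B=-x\cdot p$ and $x\cdot B=0$ we get $B\W p=B\W B=0$, by skew-symmetry. As $S,N,M$ annihilate $B$, the plane $U=\ker B$ has the required properties. If $B=0$, let $T$ be a non-zero element of $\{N,M\}$. Since $T\cdot p=0$, its restrictions to the dual planes $\frg_{\pm\lambda}$ are both non-zero and nilpotent, and we take $U=\ker T=\mathrm{im}\,T$.

On each of $U$ and $V/U$, the endomorphism $S$ has two distinct eigenvalues. So $N$ and $M$, which are nilpotent and commute with $S$, induce zero on both.

Choose $v_3$ such that $v_3$ and $v_4:=Sv_3$ span a complement of $U$. The symmetric form $p(\cdot,S\cdot)$ is non-degenerate, and $U$ is its own orthogonal space. Adding an element of $U$ to $v_3$, we can therefore arrange that $p(v_3,v_4)=0$. Define $v_1\in U$ by $p(v_1,v_3)=1$, $p(v_1,v_4)=0$, and let $v_2=Sv_1$. In the dual basis, the 2-forms of weight zero are spanned by
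\[
p=v^{13}-\eps v^{24},\qquad s:=v^{14}-v^{23},\qquad v^{12},\qquad v^{34}.
\]
Their only non-zero products are $p^2=2\eps v^{1234}$, $s^2=-2v^{1234}$ and $v^{12}\W v^{34}$. The 2-forms with no component of weight zero make up the orthogonal complement, which is spanned by $v^{13}+\eps v^{24}$ and $v^{14}+v^{23}$.

Define $L$ by $Lv_3=v_1$, $Lv_4=v_2$ and $L|_U=0$. An endomorphism which commutes with $S$ and induces zero on $U$ and $V/U$ is determined by the image of $v_3$ in $U$, so it is a combination of $L$ and $SL$. These act as follows:
\[
\begin{array}{c|cccc}
 & v^{12} & s & p & v^{34}\\ \hline
L & -s & -2v^{34} & 0 & 0\\
SL & -p & 0 & 2\eps v^{34} & 0
\end{array}
\]

\smallskip
\emph{Step 2: the equations.}
Since $M\cdot p=0$, we have $M=mL$ and $N=aL+bSL$ with $a,b,m\in\R$. If $m\neq0$, we replace $x$ by $x-\frac am y$, which preserves $S$ and \eqref{norm}. So we can assume that $am=0$. By \eqref{norm},
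\[
q=q_1v^{12}+q_2s+q_3v^{34},\qquad r=r_1v^{12}+r_2s+r_3v^{34}+r',
\]
where $r'$ has no component of weight zero, and hence $y\cdot r'=0$. The degenerate form $v^{34}$ cannot be orthogonal to all of $p,q,r$, so $(q_1,r_1)\ne(0,0)$. By \eqref{AB} and \eqref{Ceq},
\[
B=-2\eps b\,v^{34},\qquad C=(mr_1-aq_1)\,s-(bq_1+\kappa)\,p+2(mr_2-aq_2)\,v^{34}.
\]
The equations $B\W q+C\W p=0$, $y\cdot C=0$ and $x\cdot C+\kappa B=0$ now give, in this order,
\begin{equation}\label{three}
\kappa=-2bq_1,\qquad mr_1=0,\qquad q_1(a^2+3\eps b^2)=0 .
\end{equation}

\smallskip
\emph{Step 3: the case $m\ne0$.}
Here $a=r_1=0$, so $q_1\neq0$ and $b=\kappa=0$. Thus
\[
\ad_x|_V=S,\qquad \ad_y|_V=mL,\qquad [u,v]=2mr_2\,v^{34}(u,v)\,z\quad(u,v\in V).
\]
We cannot have both $\eps=-1$ and $r_2=0$: in that case $r\W r=r'\W r'$ would be a non-negative multiple of $v^{1234}$, while $p^2=-2v^{1234}$.

Let $(e_1,\dots,e_4)$ be $(v_1,\dots,v_4)$ if $\eps=-1$, and $(v_1+v_2,v_1-v_2,v_3+v_4,v_3-v_4)$ if $\eps=1$. Let $e_5=y/m$ and $e_6=x$. If $r_2=0$, we obtain $\frs_2$ with $e_7=z$. If $r_2\ne0$, we take $e_7=-[e_3,e_4]$ and obtain $\frs_8$ for $\eps=1$, and $\frs_9$ for $\eps=-1$.

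\smallskip
\emph{Step 4: the case $m=0$.}
Here $(a,b)\ne(0,0)$. If $q_1=0$, then $q\W q=-2q_2^2\,v^{1234}$ is a positive multiple of $p^2$, so $\eps=-1$ and $q_2\ne0$. If $q_1\neq0$, then \eqref{three} gives $\eps=-1$ and $a=\pm\sqrt3\,b\ne0$. In both cases, the vectors
\[
(e_1,\dots,e_6)=(2aq_2z-2by,\ v_3,\ v_4,\ Nv_3,\ Nv_4,\ x)
\]
are independent. From $e_4=av_1+bv_2$ and $e_5=av_2-bv_1$, we find $p=bQ-aP$ and $s=aQ+bP$. The map $\ad_{e_6}$ sends $e_1,\dots,e_5$ to
\[
4b^2q_1z,\quad e_3+e_4,\quad -e_2+e_5,\quad e_5,\quad -e_4,
\]
and the only other non-zero brackets are given by
\[
[u,v]=-e^{23}(u,v)\,e_1-q_1\big((a^2-b^2)Q+2abP\big)(u,v)\,z\qquad(u,v\in V).
\]
If $q_1=0$, then $\kappa=0$, and completing $e_1$ to a basis $(e_1,e_7)$ of $\R y\oplus\R z$ gives $\frs_1$. If $q_1\ne0$, then $\kappa\neq0$ and $(a^2-b^2)Q+2abP=2b^2(Q\pm\sqrt3P)$. Taking $e_7=2b^2q_1z$ gives $\frs_{10}$ or $\frs_{11}$.
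\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{simple} and \ref{double}, if $\frg$ has a closed $\G_2$-structure, then it is in the list.

For the converse, note first that changing the signs of $e^1,e^3,e^4,e^6$ turns the structure equations of $\frs_{10}$ into those of $\frs_{11}$. So it is enough to treat $\frs_1,\dots,\frs_{10}$. We define $\f$ by \eqref{std}, with the adapted coframes below. (On $\frs_7,\dots,\frs_{10}$, these give the examples of \cite{FRS} or slight variants of them.)
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
 & (f^1,\dots,f^7)\\ \hline
\frs_1 & (e^2,\ e^4,\ e^3,\ e^5,\ e^6,\ e^7,\ -2e^1)\\
\frs_2 & (e^1,\ e^2,\ e^3,\ e^4,\ e^6,\ e^7,\ e^5)\\
\frs_3 & (e^1,\ e^2,\ e^3,\ e^4,\ e^5,\ e^7,\ e^6)\\
\frs_4 & (e^2,\ e^3,\ e^5,\ e^6,\ e^1-e^4,\ e^1+e^4,\ e^7)\\
\frs_5 & (e^1,\ e^2,\ e^3,\ e^4,\ e^6,\ e^5,\ e^7)\\
\frs_6,\ \frs_7 & (e^1,\ e^3,\ e^2,\ e^4,\ e^5,\ e^6,\ e^7)\\
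\frs_8 & (e^1-\frac12e^2,\ e^2,\ e^3+\frac12e^4,\ e^4,\ e^6,\ e^7,\ e^5)\\
\frs_9 & (e^1,\ e^3,\ e^2,\ e^4,\ -e^5,\ -e^6,\ 2e^7)\\
\frs_{10} & (e^2,\ e^5-\sqrt3e^4,\ e^3,\ -e^4-\sqrt3e^5,\ e^1,\ 2e^6,\ e^7)
\end{array}
\]
On $\frs_2,\dots,\frs_7$, each of the four summands of \eqref{std} is closed. On $\frs_8$ and $\frs_9$, their differentials are $(e^{3456},0,-e^{3456},0)$ and $(2e^{3456},0,0,-2e^{3456})$, respectively. On $\frs_1$ and $\frs_{10}$, we have
\[
dP=0,\quad dQ=-2e^{236},\quad de^{45}=-Q\W e^6,\quad P^2=Q^2=-2e^{2345},\quad P\W Q=0 .
\]
So the four differentials are $(-2e^{2367},0,0,2e^{2367})$ on $\frs_1$. On $\frs_{10}$, the last summand is closed, and the others give
\begin{align*}
d(2e^{167})&=2e^{2367}+2e^{16}\W(Q+\sqrt3P),\\
d\big(e^7\W(Q-\sqrt3P)\big)&=-2e^{2367}+2e^{16}\W(Q-\sqrt3P)+4e^{2345},\\
d\big(e^1\W(e^{23}-4e^{45})\big)&=-4e^{16}\W Q-4e^{2345}.
\end{align*}
Thus $d\f=0$ in every case.

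Finally, on $\frs_{10}$ and $\frs_{11}$ the vector $e_7$ is central and $(de^7)^3=-48\,e^{123456}$, so they are contactizations. Conversely, let $\frg$ be a contactization with a closed $\G_2$-structure, and carry out the above analysis with the central vector $z$ spanning $\ker d\theta$. By Lemma \ref{moser}, the form $(d\theta)^\circ=d(\theta^\circ)$ has kernel $\R z$. Having weight zero, it is non-degenerate on $\frc/\R z$, so $\theta^\circ([x,y])\neq0$. Hence $\kappa\ne0$, and $\frg$ is isomorphic to $\frs_{10}$ or $\frs_{11}$ by Propositions \ref{simple} and \ref{double}.
\end{proof}

\begin{remark}\label{iso}
The arXiv version of \cite{FRS} counts $\frs_{10}$ and $\frs_{11}$ as non-isomorphic, but the change of signs in the proof shows that $\frs_{10}\cong\frs_{11}$. There is no other repetition in the list. Indeed, the Cartan subalgebras of a solvable Lie algebra are conjugate \cite[Ch.~VII, \S3]{Bou}, so the roots are an invariant. They determine $\alpha$ and separate $\frs_3$, $\frs_4$, $\frs_6$, $\{\frs_2,\frs_5,\frs_8\}$ and $\{\frs_1,\frs_7,\frs_9,\frs_{10}\}$. Within the last two sets, the dimensions of the center and of the derived algebra are $(1,4),(2,4),(1,5)$ and $(2,5),(2,4),(1,5),(1,6)$, respectively.
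\end{remark}

\begin{thebibliography}{99}

\bibitem{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, Berlin, 2005.

\bibitem{Bry} R.~L.~Bryant, Some remarks on $\G_2$-structures, \emph{Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109.

\bibitem{CoFe} D.~Conti and M.~Fern\'andez, Nilmanifolds with a calibrated $\G_2$-structure, \emph{Differential Geom. Appl.} \textbf{29} (2011), 493--506.

\bibitem{Don} S.~Donaldson, Adiabatic limits of co-associative Kovalev--Lefschetz fibrations, arXiv:1603.08391.

\bibitem{Fer} M.~Fern\'andez, An example of a compact calibrated manifold associated with the exceptional Lie group $\G_2$, \emph{J. Differential Geom.} \textbf{26} (1987), 367--370.

\bibitem{FMOU} M.~Fern\'andez, V.~Manero, A.~Otal and L.~Ugarte, Symplectic half-flat solvmanifolds, \emph{Ann. Global Anal. Geom.} \textbf{43} (2013), 367--383.

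\bibitem{FiRa} A.~Fino and A.~Raffero, Closed $\G_2$-structures on non-solvable Lie groups, \emph{Rev. Mat. Complut.} \textbf{32} (2019), 837--851.

\bibitem{FRS} A.~Fino, A.~Raffero and F.~Salvatore, Closed $\G_2$-structures on unimodular Lie algebras with non-trivial center, \emph{Transform. Groups} \textbf{29} (2024), 77--102; arXiv:2103.11628.

\bibitem{FiSa} A.~Fino and F.~Salvatore, Closed $\mathrm{SL}(3,\C)$-structures on nilmanifolds, arXiv:2009.12893.

\bibitem{Mac} M.~Macr\`i, Cohomological properties of unimodular six dimensional solvable Lie algebras, \emph{Differential Geom. Appl.} \textbf{31} (2013), 112--129.

\bibitem{Mos} J.~Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} \textbf{120} (1965), 286--294.

\bibitem{YaZh} C.~Yao and Z.~Zhou, Closed $\G_2$-structures with $\mathbb T^3$-symmetry and hypersymplectic structures, arXiv:2601.13747.

\end{thebibliography}

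\end{document}
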